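\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bfseries Sharp Heinz Inequalities and the Conformal Radius of Minimal Graphs}
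\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the sharp Heinz inequality, in the operator norm, for the harmonic
maps that parametrize minimal graphs. A minimal graph over a disk of radius
$R$ has conformal radius greater than $2\sqrt2R/\pi$ at its center, whatever
its slope, and Scherk's surface is the only limiting extremal. With the
Schwarz lemma, this gives a short proof of a stronger form of the recently
settled Gaussian curvature and Nitsche--Hopf conjectures. We also show that a
harmonic diffeomorphism of the disk fixing $0$, whose dilatation vanishes
there to order $m\ge1$, has derivative greater than
$\frac{m+2}{\pi}\sin\frac{\pi}{m+2}$ at $0$. The extremal is the regular
$(m+2)$-gon. An explicit trapezoid shows that Scherk's surface is not extremal
for the Hilbert--Schmidt norm.

\vskip 5pt
{\em 2020 MR Subject Classification}: Primary 53A10; Secondary 31A05, 30C80, 42A16.
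\end{abstract}

\section{Introduction}
A harmonic diffeomorphism of the disk cannot contract too much at a fixed
center. This fact, discovered by Heinz, is the origin of curvature estimates
for minimal surfaces. We ask how much contraction is possible when the map
comes from a minimal graph, and how much when it is conformal to high order at
the center.

Let $\Hc$ be the class of orientation-preserving harmonic diffeomorphisms $f$
of the unit disk $\D$ onto itself with $f(0)=0$. Write $f=h+\overline g$, with
$h=\sum_{n\ge1}a_nz^n$ and $g=\sum_{n\ge1}b_nz^n$, and let $\omega=g'/h'$ be
the dilatation. Heinz bounded $|a_1|^2+|b_1|^2$ below by an absolute constant
\cite{Heinz}. Thirty years later Hall found the best one \cite{Hall82}:
\begin{equation}\label{eq:hall}
 |a_1|^2+|b_1|^2\ge\frac{27}{4\pi^2}\qquad(f\in\Hc).
\end{equation}
The limiting extremal maps $\D$ onto an inscribed equilateral triangle and has
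$b_1=0$. Hence \eqref{eq:hall} also gives the best lower bound
$3\sqrt3/(2\pi)=0.826\ldots$ for the operator norm $|a_1|+|b_1|$ of $Df(0)$.

A map in $\Hc$ is the projection of a conformally parametrized minimal graph
exactly when $\omega$ is the square of a holomorphic function. The operator
norm is then the conformal radius of the graph at the point over $0$. The
dilatation of Hall's extremal has a simple zero, so the triangle does not
belong to this subclass, although it is the only subclass that Heinz's
curvature estimate requires. Hall later improved \eqref{eq:hall} for square
dilatations by an amount of order $10^{-5}$ \cite{Hall98}; see also the
discussion in \cite[Chapter~10]{Duren}. To our knowledge, no sharp Heinz
inequality was known for minimal graphs, even with a horizontal tangent plane.

The curvature problem itself was solved by a different route. Let $K$ be the
Gauss curvature of a minimal graph $x_3=u(x_1,x_2)$ over a disk of radius $R$,
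and put $W=\sqrt{1+|Du|^2}$, both evaluated at the center. By comparison with
Scherk's surface, Finn and Osserman proved $|K|<\pi^2/(2R^2)$ when $W=1$
\cite{FO}. Kalaj and Melentijevi\'c removed the condition on the slope,
proving the Gaussian curvature conjecture \cite{KM}. Kalaj and Zhu then proved
the Nitsche--Hopf conjecture $W^2|K|<\pi^2/(2R^2)$ \cite{KZ}. These two
papers compare the graph with Scherk-type surfaces over bicentric
quadrilaterals.

\medskip

We return to Heinz's route and show that it leads to the sharp constant. The
result for minimal graphs is stated first, followed by two estimates that do
not assume a square dilatation. The extremals are the \emph{regular $k$-gon
maps}: the harmonic extensions of the step functions that send $k$ equal arcs
of the circle, in order, to the vertices of an inscribed regular $k$-gon. They
lie in the closure of $\Hc$ and have
\[
 |a_1|=s_k:=\frac k\pi\sin\frac\pi k,\qquad b_1=0\qquad(k\ge3).
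\]
The regular $4$-gon map lifts to Scherk's surface.

\subsection{The conformal radius of a minimal graph}

\begin{mainthm}\label{thm:radius}
If the dilatation of $f\in\Hc$ is the square of a holomorphic function, then
\begin{equation}\label{eq:radius}
 |a_1|+|b_1|>\frac{2\sqrt2}{\pi}=0.900\ldots.
\end{equation}
Equivalently, a minimal graph over a disk of radius $R$ has conformal radius
greater than $2\sqrt2R/\pi$ at the point over the center. The constant is best
possible. Every sequence of such maps that approaches it has a subsequence
converging locally uniformly to a regular $4$-gon map.
\end{mainthm}

If $\omega=q^2$, then $q:\D\to\D$ represents the Gauss map, and
\[
 \sigma=\frac{|q'(0)|}{1-|q(0)|^2}
\]
is its hyperbolic derivative at the center. The Schwarz--Pick lemma gives
$\sigma\le1$.

\begin{corollary}\label{cor:curvature}
At the center of a minimal graph over a disk of radius $R$,
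\[
 W^2|K|\le\frac{\pi^2}{2R^2}\,\sigma^2,
\]
with strict inequality unless $K=0$. In particular, $W^2|K|<\pi^2/(2R^2)$.
\end{corollary}

The last assertion is the theorem of Kalaj and Zhu, and it contains the bounds
of \cite{FO,KM}. Our proof uses none of these results. Conversely, they do not
yield Theorem~\ref{thm:radius}, because the curvature is small whenever
$\sigma$ is small.

\begin{remark}
The choice of norm matters. Scherk's surface suggests replacing the constant
in \eqref{eq:hall} by $8/\pi^2$ for square dilatations. By
Theorem~\ref{thm:radius}, this is correct when the tangent plane is
horizontal. Proposition~\ref{prop:trapezoid} shows that it is false in
general. We do not determine the infimum of $|a_1|^2+|b_1|^2$ over square
dilatations.
\end{remark}

\subsection{Estimates for general harmonic maps}
Theorem~\ref{thm:radius} comes from an inequality for arbitrary monotone maps
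of the circle. A \emph{phase} is a nondecreasing function $\phi:\R\to\R$ with
$\phi(t+2\pi)=\phi(t)+2\pi$. We put
\[
 c_n=\frac1{2\pi}\int_0^{2\pi}e^{i\phi(t)}e^{-int}\,dt .
\]

\begin{mainthm}\label{thm:fourier}
Every phase satisfies
\begin{equation}\label{eq:fourier}
 |c_1|^2+\frac73|c_0|^2+\frac73|c_{-1}|^2+\frac54|c_{-2}|^2\ge\frac8{\pi^2}.
\end{equation}
Equality holds exactly when $e^{i\phi}$ is, almost everywhere, the boundary
function of a regular $4$-gon map.
\end{mainthm}

Thus the triangle is extremal when the dilatation has a zero at the center,
and the square is extremal when it has a double zero. The pattern continues
for every order.

\begin{mainthm}\label{thm:order}
Let $m\ge1$ and $k=m+2$. If the dilatation of $f\in\Hc$ vanishes to order at
least $m$ at $0$, then
\begin{equation}\label{eq:order}
 |a_1|>\frac k\pi\sin\frac\pi k .
\end{equation}
The constant is best possible. Every sequence of such maps that approaches it
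has a subsequence converging locally uniformly to a regular $k$-gon map.
\end{mainthm}

The constant for $m=1$ is Hall's. Corollaries~\ref{cor:flat}
and~\ref{cor:covering} derive sharp bounds at horizontal flat points of
minimal graphs, and for the largest centered disk in the image of a univalent
harmonic map.

\subsection{Method of proof}
The conformal radius is not determined by a finite jet of the graph, so we
make both comparisons with regular polygons on the boundary circle.

For Theorem~\ref{thm:fourier} we follow Hall \cite{Hall82} in integrating the
autocorrelation of $e^{i\phi}$ against a kernel whose higher Fourier
coefficients are nonpositive. Our kernel is complex, so it distinguishes $c_n$
from $c_{-n}$. The integral is bounded below by a tangent-line inequality for
the increments of $\phi$, together with a convexity property of their
averages. Both are exact for the square. In the minimal case, the Schwarz
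lemma makes $|c_{-2}|^2$ of the same order as $|a_1b_1|$, and the cross term in
$(|a_1|+|b_1|)^2$ absorbs it.

For Theorem~\ref{thm:order} we use the holomorphic function $hg$, which
vanishes to order at least $k$. On the circle, $\log|h|$ is an explicit
concave function of $hg$. We extend the regular polygon maps to a family with
a real number of sides and shrink the corresponding ranges of $hg$ until one
of them touches the range of the given map. Jack's lemma \cite{Jack}, used as
in the theory of differential subordination \cite{MM}, shows that a first
contact would stop $\phi$ from increasing. Concavity converts the resulting
inclusion into \eqref{eq:order}.

\subsection{Related work}
The choice of the regular $(m+2)$-gon as the model for a zero of order $m$ was
made for minimal graphs by Finn and Osserman when $m=2$ and by Kalaj when
$m=4$ \cite{FO,Kalaj}. Li and Wang make it for all $m$, for harmonic maps into
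the hyperbolic plane \cite{LW}. Those comparisons count nodal domains. Other
sharp results on Fourier coefficients of circle homeomorphisms include
Weitsman's lower bound for $|c_0|+|c_1|$ \cite{Weitsman}. Reverse inequalities
of Heinz type are studied in \cite{BM}.

\paragraph{Organization}
Section~\ref{sec:prelim} collects the facts we need about harmonic maps,
minimal graphs and step maps. Sections~\ref{sec:fourier} and~\ref{sec:order}
prove Theorems~\ref{thm:fourier} and~\ref{thm:order} and are independent of
each other. Section~\ref{sec:applications} proves Theorem~\ref{thm:radius} and
the corollaries. Section~\ref{sec:examples} contains the trapezoid example.

\subsection*{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{sec:prelim}
We write $\D_r=\{|z|<r\}$. All harmonic diffeomorphisms preserve orientation,
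so that $|g'|<|h'|$. When $f(0)=0$, we take $h(0)=g(0)=0$.

\subsection{Harmonic maps of the disk}
The Poisson integral of $e^{i\phi}$ has value $c_0$ at the origin and
coefficients $a_n=c_n$, $b_n=\overline{c_{-n}}$. For a phase $\phi$, the total
variation of $e^{i\phi}$ is at most $2\pi$. Hence
\begin{equation}\label{eq:cn}
 |c_n|\le1/|n|\qquad(n\ne0).
\end{equation}
By Helly's selection theorem, these Poisson integrals form a compact family
for locally uniform convergence.

Call $f\in\Hc$ \emph{smooth} if it extends to a harmonic diffeomorphism of a
neighborhood of $\overline\D$ onto its image. Then $f(e^{it})=e^{i\phi(t)}$
with $\phi'>0$.

\begin{lemma}\label{lem:restriction}
Let $F$ be a harmonic diffeomorphism of $\D$ onto a domain containing $\D_R$,
with $F(0)=0$ and dilatation $\omega$. For $0<r\le R$, let
$\chi_r:\D\to F^{-1}(\D_r)$ be the Riemann map with $\chi_r(0)=0$ and
$\chi_r'(0)>0$. Then $F_r=r^{-1}F\circ\chi_r$ belongs to $\Hc$ and has
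dilatation $\omega\circ\chi_r$. Its coefficients $a_1,b_1$ are those of $F$
multiplied by a number in $(0,1/r]$. If $r<R$, then $F_r$ is smooth. If
$F\in\Hc$, then $F_r\to F$ locally uniformly as $r\uparrow1$.
\end{lemma}

\begin{proof}
The first assertions follow from the chain rule and the Schwarz lemma. For
$r<R$, the domain $F^{-1}(\D_r)$ is bounded by an analytic Jordan curve in
$\D$, so $\chi_r$ extends conformally across the circle. If $F\in\Hc$, these
domains exhaust $\D$, and $\chi_r$ tends to the identity by Carath\'eodory's
kernel theorem.
\end{proof}

This operation preserves both square dilatations and the order of vanishing at
$0$. It also shows that every $f\in\Hc$ is the Poisson integral of $e^{i\phi}$
for some phase $\phi$. Likewise \eqref{eq:hall}, proved in \cite{Hall82} for
homeomorphic boundary values, holds throughout $\Hc$.

The next inequality goes back to Clunie and Sheil-Small \cite{CSS}.

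\begin{lemma}\label{lem:segment}
If $f=h+\overline g$ is a harmonic diffeomorphism of $\D$ onto a convex
domain, then
\[
 |g(z_2)-g(z_1)|<|h(z_2)-h(z_1)|\qquad(z_1\ne z_2).
\]
For smooth $f\in\Hc$, this holds on $\overline\D$.
\end{lemma}

\begin{proof}
Put $v=f(z_2)-f(z_1)$ and $z(s)=f^{-1}(f(z_1)+sv)$ for $0\le s\le1$. Along
this path, $\dot h+\overline{\dot g}=v$, and therefore
$\Rea\bigl(\overline v\,(\dot h-\overline{\dot g})\bigr)=|\dot h|^2-|\dot g|^2>0$.
The integral of the left side over $[0,1]$ is
$|h(z_2)-h(z_1)|^2-|g(z_2)-g(z_1)|^2$.
\end{proof}

\subsection{Minimal graphs}
We recall the Weierstrass representation; see \cite[Chapters~9 and~10]{Duren}.
The graph of a solution $u$ of the minimal surface equation on $\D_R$ has a
conformal parametrization $(f,u\circ f):\D\to\C\times\R$, where $f/R\in\Hc$.
The dilatation of $f$ is $q^2$, where
\begin{equation}\label{eq:q}
 q=\frac{i\,\partial_z(u\circ f)}{h'}
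\end{equation}
is holomorphic. Conversely, a harmonic diffeomorphism with dilatation $q^2$
defines a minimal graph over its image by $u\circ f=2\Ima\int qh'\,dz$. The
induced metric is $(|h'|+|g'|)^2|dz|^2$, so the conformal radius at the center
is $|a_1|+|b_1|$. Moreover,
\[
 W=\frac{1+|q|^2}{1-|q|^2},\qquad K=-\frac{4|q'|^2}{|h'|^2(1+|q|^2)^4}.
\]
At the center these formulas give
\begin{equation}\label{eq:curvature}
 W^2|K|=\frac{4\sigma^2}{(|a_1|+|b_1|)^2}.
\end{equation}

\subsection{Step maps and regular polygons}
Suppose that $\phi$ is a phase for which $e^{i\phi}$ is a step function taking
at least three values on arcs. Its Poisson integral is called a \emph{step
map}. It is a diffeomorphism onto the interior of the inscribed polygon with
those vertices \cite{SS}. If $e^{i\phi}$ has jump $v_j$ at
$\zeta_j\in\partial\D$, then integration by parts gives
\begin{equation}\label{eq:step}
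 h'(z)=\frac1{2\pi i}\sum_j\frac{v_j}{\zeta_j-z},\qquad
 g'(z)=\frac1{2\pi i}\sum_j\frac{\overline{v_j}}{\zeta_j-z}.
\end{equation}
Let $P_k$ be the step map with $\phi(t)=(2j+1)\pi/k$ for
$2\pi j/k<t<2\pi(j+1)/k$. The regular $k$-gon maps are obtained from $P_k$ by
rotating the source and the target. For $P_k$ we have $P_k(0)=0$ and
\begin{equation}\label{eq:regular}
 h'=\frac{s_k}{1-z^k},\qquad\omega=-z^{k-2}.
\end{equation}

A step map does not cover the disk. The following deformation repairs this at
an arbitrarily small cost. For minimal surfaces it is the L\'opez--Ros
deformation \cite{LR}.

\begin{lemma}\label{lem:opening}
Let $f=h+\overline g$ be a step map with $f(0)=0$ and dilatation $\omega$. For
$0<\nu<1$, the map $F=h+\nu\overline g$ is a harmonic diffeomorphism with
dilatation $\nu\omega$, and its image contains $\D_{(1+\nu)/2}$.
\end{lemma}

\begin{proof}
The Jacobian of $F$ is positive, and $F$ is injective by
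Lemma~\ref{lem:segment}. By \eqref{eq:step}, $h$ and $g$ extend analytically
across the circle away from the points $\zeta_j$. There $|f|=1$ and
$|h|\ge|g|$, so
\[
 |F|\ge\Rea(\overline fF)
 =\frac{1+\nu}2|f|^2+\frac{1-\nu}2\bigl(|h|^2-|g|^2\bigr)\ge\frac{1+\nu}2 .
\]
As $z\to\zeta_j$, the map $f$ stays bounded and $|g|\to\infty$, so
$|F|\to\infty$. Thus $\D_{(1+\nu)/2}$ contains $F(0)$ and no boundary point of
$F(\D)$.
\end{proof}

\section{Fourier coefficients and the square}\label{sec:fourier}

\subsection{Increments of a phase}
For a phase $\phi$ and $0\le\tau\le\pi/2$, put
\[
 \delta=\delta(s,\tau)=\phi(s+\tau)-\phi(s)\in[0,2\pi].
\]
Angle brackets denote the mean over $0\le s\le2\pi$. Periodicity and
Parseval's identity give
\begin{equation}\label{eq:means}
 \av{\delta}=\tau,\qquad\av{e^{i\delta}}=\sum_{n\in\Z}|c_n|^2e^{in\tau}.
\end{equation}
Throughout this section, $\kappa=\pi/2-1$.

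\begin{lemma}\label{lem:increments}
Let $M,N$ be continuous real functions on $[0,\pi/2]$. Suppose that, on
$(0,\pi/2)$, $M$ is positive and $N/M$ is nondecreasing and at most
$1+\kappa$. Suppose also that
\begin{equation}\label{eq:moment}
 \int_0^{\pi/2}\tau\,(N-\kappa M)\,d\tau=0 .
\end{equation}
Put $\lambda_n=\int_0^{\pi/2}(M\cos n\tau-N\sin n\tau)\,d\tau$. Then every
phase satisfies
\begin{equation}\label{eq:increments}
 \sum_{n\in\Z}\lambda_n|c_n|^2\ge\int_0^{\pi/2}(1-\tau)M\,d\tau .
\end{equation}
If equality holds, then $e^{4i\phi}$ is constant almost everywhere.
\end{lemma}

\begin{proof}
On $[0,2\pi]$ define
\[
 p(x)=x-1+\cos x-\kappa\sin x,\qquad
 \psi(x)=\begin{cases}-\sin x,&x\le\pi,\\ x-\pi,&x\ge\pi,\end{cases}
 \qquad\eta(x)=\psi(x)+\sin x .
\]
The function $\psi$ is convex and of class $C^2$, and $\eta\ge0$. We claim
that
\begin{equation}\label{eq:tangent}
 p-\eta\ge0,\quad\text{with equality only at $0$ and $\pi/2$.}
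\end{equation}
On $[0,\pi]$ we have $\eta=0$. There $p''=\kappa\sin x-\cos x$ changes sign
once, from negative to positive, at a point $x_0<\pi/2$. Since
$p(\pi/2)=p'(\pi/2)=0$, strict convexity proves the claim on $[x_0,\pi]$.
Since $p(0)=0$, concavity then proves it on $[0,x_0]$. On $[\pi,2\pi]$,
\[
 p-\eta=\pi-1+\cos x-(1+\kappa)\sin x\ge\pi-2 .
\]

Next define
\[
 V(\tau)=\int_\tau^{\pi/2}(x-\tau)\bigl(N(x)-\kappa M(x)\bigr)\,dx .
\]
Then $V''=N-\kappa M\le M$ and $V(\pi/2)=V'(\pi/2)=0$. Also $V(0)=0$ by
\eqref{eq:moment}. Because $N/M$ is nondecreasing, there is a $\tau_0$ such
that $V$ is concave on $[0,\tau_0]$ and convex on $[\tau_0,\pi/2]$. As for
$p$, it follows that $V\ge0$.

Assume for the moment that $\phi$ is smooth, and put
$J(\tau)=\av{\psi(\delta)}$. Differentiate once and translate $s$ by $-\tau$
to obtain
\[
 J'(\tau)=\bigl\langle\psi'\bigl(\phi(s)-\phi(s-\tau)\bigr)\phi'(s)\bigr\rangle .
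\]
A second differentiation gives
$J''(\tau)=\av{\psi''(\delta)\,\phi'(s)\,\phi'(s+\tau)}\ge0$. As $J(0)=0$,
two integrations by parts leave no boundary terms, and
\begin{equation}\label{eq:convex}
 \int_0^{\pi/2}V''J\,d\tau=\int_0^{\pi/2}VJ''\,d\tau\ge0 .
\end{equation}
Since $\eta\ge0$ and $V''\le M$, we have pointwise
\begin{align*}
 M\cos\delta-N\sin\delta
 &=M(1-\delta)+Mp(\delta)+V''\psi(\delta)-V''\eta(\delta)\\
 &\ge M(1-\delta)+M\,(p-\eta)(\delta)+V''\psi(\delta).
\end{align*}
Average in $s$, integrate in $\tau$, and use \eqref{eq:means} and
\eqref{eq:convex}. The result is
\begin{equation}\label{eq:remainder}
 \sum_n\lambda_n|c_n|^2\ge\int_0^{\pi/2}(1-\tau)M\,d\tau
 +\int_0^{\pi/2}M\,\av{(p-\eta)(\delta)}\,d\tau .
\end{equation}
Mollifications of a phase are smooth phases and converge almost everywhere.
By dominated convergence, \eqref{eq:remainder} holds for every phase, and
\eqref{eq:tangent} gives \eqref{eq:increments}.

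In the equality case, $\delta\in\{0,\pi/2\}$ for almost every $(s,\tau)$. Then
$e^{4i\phi}$ is invariant under almost every translation $\tau\in(0,\pi/2)$,
so it is constant almost everywhere.
\end{proof}

\subsection{The kernel}
Define
\[
 \Gamma_1(\tau)=\sqrt2\,e^{i\tau/2}\sin\tfrac32\bigl(\tfrac\pi2-\tau\bigr),
 \qquad
 \Gamma_2(\tau)=e^{i\tau}\sin2\bigl(\tfrac\pi2-\tau\bigr),
\]
and
\begin{equation}\label{eq:kernel}
 M+iN=\Gamma_1+\gamma\Gamma_2,\qquad
 \gamma=\frac{9(\pi-2)(3\pi-8)}{16\pi}=0.2912\ldots.
\end{equation}

\begin{lemma}\label{lem:kernel}
The functions $M,N$ in \eqref{eq:kernel} satisfy the hypotheses of
Lemma~\ref{lem:increments}, and $\int_0^{\pi/2}(1-\tau)M\,d\tau=2/\pi$. We
have
\begin{equation}\label{eq:low}
 \lambda_1=\frac\pi4,\qquad\lambda_0=\frac32+\frac{2\gamma}3,\qquad
 \lambda_{-1}=\frac32+\gamma,\qquad\lambda_{-2}=\frac\pi4+\frac{2\gamma}3 .
\end{equation}
For all other $n$, $\lambda_n=0$ if $n\equiv1\pmod4$, and $\lambda_n<0$
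otherwise.
\end{lemma}

\begin{proof}
Put $x=\pi/2-\tau$. For $0<\tau<\pi/2$,
\[
 M+iN=\sqrt2\sin\tfrac{3x}2\;e^{i\tau/2}\bigl(1+\varrho\,e^{i\tau/2}\bigr),
 \qquad\varrho=\frac{\gamma\sin2x}{\sqrt2\sin(3x/2)}>0 .
\]
Since $y\cot y$ decreases on $(0,\pi)$, the function $\varrho$ decreases in
$x$, and hence increases in $\tau$. The argument of $1+\varrho e^{i\theta}$
lies in $(0,\theta)$ and increases with both $\varrho>0$ and
$\theta\in(0,\pi/2)$. Thus $\arg(M+iN)$ lies in $(0,\pi/2)$ and increases with
$\tau$. It follows that $M>0$ and that $N/M$ increases. As $x\to0$,
\[
 M+iN=\bigl(\tfrac32(1+i)+2i\gamma\bigr)x+O(x^2),
\]
so $N/M\le1+4\gamma/3<1.4<1+\kappa$.

To compute the moments, expand
\begin{align*}
 2\Gamma_1&=\cos\tau+\sin\tau+\cos2\tau+\sin2\tau
   +i(\cos\tau-\sin\tau-\cos2\tau+\sin2\tau),\\
 2\Gamma_2&=\sin\tau+\sin3\tau+i(\cos\tau-\cos3\tau).
\end{align*}
With all integrals taken over $[0,\pi/2]$, this gives
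\[
 \int\Rea\Gamma_1=\frac32,\quad\int\Rea\Gamma_2=\frac23,\quad
 \int\tau\Gamma_1=\frac{3\pi-2}8+\frac{3\kappa}4\,i,\quad
 \int\tau\Gamma_2=\frac49+\Bigl(\frac\pi3-\frac49\Bigr)i .
\]
Consequently,
\[
 \int\tau(N-\kappa M)=-\frac{\kappa(3\pi-8)}8+\frac{\pi\gamma}9=0,\qquad
 \int(1-\tau)M=\frac{14-3\pi}8+\frac{2\gamma}9=\frac2\pi .
\]

Finally, for $\mu>0$ and real $\ell$,
\[
 \int_0^{\pi/2}\sin\mu\bigl(\tfrac\pi2-\tau\bigr)\cos\ell\tau\,d\tau
 =\begin{cases}
   \dfrac{\mu\bigl(\cos\frac{\ell\pi}2-\cos\frac{\mu\pi}2\bigr)}{\mu^2-\ell^2},
     &\ell\ne\pm\mu,\\[2.5ex]
   \dfrac\pi4\sin\dfrac{\mu\pi}2,&\ell=\pm\mu .
  \end{cases}
\]
Take $(\mu,\ell)=(\frac32,n+\frac12)$ for $\Gamma_1$ and $(\mu,\ell)=(2,n+1)$
for $\Gamma_2$. We obtain
\[
 \lambda_n=-\frac32\cdot\frac{1+\sqrt2\cos\frac{(2n+1)\pi}4}{(n-1)(n+2)}
 -2\gamma\,\frac{1+\cos\frac{(n+1)\pi}2}{(n-1)(n+3)} .
\]
Here the first term, including its sign, is replaced by $\pi/4$ for $n=1,-2$,
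and the second by $0$ for $n=1,-3$. This proves \eqref{eq:low}. Both
numerators are nonnegative and vanish when $n\equiv1\pmod4$. The second
vanishes for no other $n$. Both denominators are positive for $n\ge2$ and
$n\le-4$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fourier}}
Combine Lemmas~\ref{lem:increments} and~\ref{lem:kernel}, discard the terms
with $\lambda_n\le0$, and divide by $\pi/4$:
\[
 |c_1|^2+\frac{18+8\gamma}{3\pi}|c_0|^2+\frac{6+4\gamma}\pi|c_{-1}|^2
 +\Bigl(1+\frac{8\gamma}{3\pi}\Bigr)|c_{-2}|^2\ge\frac8{\pi^2}.
\]
Since $\gamma<0.292$, the three coefficients are less than $2.16$, $2.29$ and
$1.248$, respectively. This proves \eqref{eq:fourier}.

Suppose that equality holds. Then $c_0=c_{-1}=c_{-2}=0$, and all discarded
terms vanish. Hence $c_n=0$ unless $n\equiv1\pmod4$, which gives
$\phi(t+\pi/2)=\phi(t)+\pi/2$ almost everywhere. By
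Lemma~\ref{lem:increments}, almost all values of $\phi$ lie in one coset of
$\frac\pi2\Z$. So $\phi$ has four equally spaced jumps of size $\pi/2$ in each
period and is constant between them. Conversely, \eqref{eq:regular} gives
equality for such a phase, because $s_4^2=8/\pi^2$.
\hfill\qed

\section{Vanishing order and regular polygons}\label{sec:order}

\subsection{The boundary relation}
The map $\xi\mapsto\xi-|\xi|^2$ preserves imaginary parts. It is a
diffeomorphism of the half-plane $\{\Rea\xi<\frac12\}$ onto the convex domain
\[
 \U=\bigl\{w\in\C:\Rea w<\tfrac14-(\Ima w)^2\bigr\}.
\]
Write $\xi(w)$ for its inverse, and define the smooth function
\[
 L(w)=\log\bigl(1-\overline{\xi(w)}\bigr),\qquad w\in\U,
\]
using the principal logarithm.

\begin{lemma}\label{lem:boundary}
The function $\Rea L$ is concave and bounded below on $\U$. If $A,B\in\C$
satisfy $|A+\overline B|=1$ and $|B|<|A|$, then $AB\in\U$ and
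\[
 \xi(AB)=B(A+\overline B),\qquad A=(A+\overline B)\,e^{L(AB)} .
\]
\end{lemma}

\begin{proof}
Solving for $\Rea\xi$ gives
\[
 |1-\xi(w)|^2=\tfrac12-\Rea w+\sqrt{\tfrac14-(\Ima w)^2-\Rea w}.
\]
This is a concave function greater than $\frac14$, and $\Rea L$ is half its
logarithm.

For the second assertion, put $Z=A+\overline B$ and $\xi=BZ$. Since $|Z|=1$,
we have $A=Z(1-\overline\xi)$ and $B=\overline Z\xi$. Hence $AB=\xi-|\xi|^2$
and
\begin{equation}\label{eq:halfplane}
 |A|^2-|B|^2=1-2\Rea\xi .
\end{equation}
Thus $\Rea\xi<\frac12$, and both formulas follow.
\end{proof}

\subsection{Regular models with a real number of sides}
For $0<a\le\frac12$, define holomorphic functions on $\C\setminus[1,\infty)$
by
\[
 H_a(\zeta)=\frac{\sin\pi a}\pi\int_0^1\frac{t^{a-1}\,dt}{1-t\zeta},\qquad
 G_a(\zeta)=-\frac{\sin\pi a}\pi\int_0^1\frac{\zeta\,t^{-a}\,dt}{1-t\zeta},
 \qquad Q_a=H_aG_a .
\]
In $\D$ they have the expansions
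\begin{equation}\label{eq:series}
 H_a=\frac{\sin\pi a}\pi\sum_{j\ge0}\frac{\zeta^j}{j+a},\qquad
 G_a=-\frac{\sin\pi a}\pi\sum_{j\ge1}\frac{\zeta^j}{j-a}.
\end{equation}
The $j$th Fourier coefficient of $e^{ia(\pi-\vartheta)}$ on $(0,2\pi)$ is
$\sin(\pi a)/(\pi(j+a))$. So $H_a+\overline{G_a}$ is the Poisson integral of
this function, and
\begin{equation}\label{eq:model-boundary}
 (H_a+\overline{G_a})(e^{i\vartheta})=e^{ia(\pi-\vartheta)}
 \quad(0<\vartheta<2\pi),\qquad|H_a+\overline{G_a}|<1\quad\text{in }\D .
\end{equation}
For $a=1/k$, we have $H_a(0)=s_k$ and
$P_k(z)=zH_a(z^k)+\overline{G_a(z^k)/z}$. Thus $1/a$ plays the role of the
number of sides. The integral formula shows that $\Rea H_a>0$ on
$\overline\D\setminus\{1\}$, so the principal logarithm of $H_a$ is defined
there.

\begin{lemma}\label{lem:model}
There is a continuous function $(a,y)\mapsto X_a(y)$ on
$(0,\frac12]\times\R$, with $X_{1/2}(y)=\frac14-y^2$, such that the following
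hold for $0<a<\frac12$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $Q_a$ maps $\D$ conformally onto $\Omega_a=\{w:\Rea w<X_a(\Ima w)\}$. It
maps $\overline\D\setminus\{1\}$ homeomorphically onto
$\overline{\Omega_a}\subset\U$, with nonvanishing derivative.
\item The function $\Phi_a=L\circ Q_a-\log H_a$ is smooth on
$\overline\D\setminus\{1\}$ and satisfies
\[
 \Phi_a(e^{i\vartheta})=ia(\vartheta-\pi)\quad(0<\vartheta<2\pi),\qquad
 \Rea\Phi_a>0\quad\text{in }\D .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<a\le\frac12$, put
$\xi_a(\vartheta)=G_a(e^{i\vartheta})e^{ia(\pi-\vartheta)}$. By
\eqref{eq:model-boundary}, $Q_a(e^{i\vartheta})=\xi_a-|\xi_a|^2$. The series
gives $\zeta G_a'-aG_a=-\frac{\sin\pi a}\pi\frac\zeta{1-\zeta}$, and therefore
\begin{equation}\label{eq:xi}
 \xi_a'(\vartheta)=\frac{\sin\pi a}{2\pi\sin(\vartheta/2)}
 \exp\Bigl(i\bigl(\pi a+(\tfrac12-a)\vartheta\bigr)\Bigr).
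\end{equation}
The angle in \eqref{eq:xi} lies in $[\pi a,\pi-\pi a]$. Hence $\Ima\xi_a$ has
positive derivative and maps $(0,2\pi)$ onto $\R$. The curve
$Q_a(e^{i\vartheta})$ is therefore a regularly parametrized graph
$\Rea w=X_a(\Ima w)$. Since $\xi_a(\vartheta)$ is jointly continuous and
$\Ima\xi_a$ is strictly monotone, $X_a(y)$ is jointly continuous.

By \eqref{eq:xi}, $\Rea\xi_a$ is largest at $\vartheta=\pi$, where it equals
$G_a(-1)$. We have $H_a(-1)+G_a(-1)=1$. For $a<\frac12$, the integral formulas
give $G_a(-1)<H_a(-1)$, so $\Rea\xi_a<\frac12$ and the graph lies in $\U$. For
$a=\frac12$, the two values are equal and $\Rea\xi_a\equiv\frac12$. This gives
the formula for $X_{1/2}$.

Now let $a<\frac12$. By \eqref{eq:series}, both $H_a$ and $-G_a$ equal
\begin{equation}\label{eq:log}
 \frac{\sin\pi a}\pi\log\frac1{1-\zeta}+O(1)
 \qquad\text{on }\overline\D\setminus\{1\}.
\end{equation}
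Also $4\Rea Q_a\le|H_a+\overline{G_a}|^2\le1$. So $1/(1-Q_a)$ is holomorphic
in $\D$, extends continuously to $\overline\D$ with value $0$ at $1$, and is
injective on the circle. By the argument principle, it maps $\D$ conformally
onto the inside of its boundary curve. Thus $Q_a$ maps $\D$ onto the side of
the graph that does not contain $1$. This proves (i).

By \eqref{eq:halfplane}, $|G_a|<|H_a|$ on $\partial\D\setminus\{1\}$.
Lemma~\ref{lem:boundary} and \eqref{eq:model-boundary} now give the boundary
values of $\Phi_a$ modulo $2\pi i$. They are exact because both logarithms are
real at $\vartheta=\pi$. A concave function is superharmonic, so $\Rea\Phi_a$
is superharmonic in $\D$. It vanishes on $\partial\D\setminus\{1\}$. Since
$\Rea L$ is bounded below, \eqref{eq:log} shows that, for each
$\varepsilon>0$,
\[
 \Rea\Phi_a+\varepsilon\log\frac2{|1-\zeta|}\longrightarrow+\infty
 \qquad(\zeta\to1).
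\]
Apply the minimum principle and let $\varepsilon\to0$ to obtain
$\Rea\Phi_a\ge0$. The inequality is strict in $\D$, because
$\Rea\Phi_a(0)=\log(\pi a/\sin\pi a)>0$.
\end{proof}

\subsection{Excluding a first contact}

\begin{proposition}\label{prop:contact}
Let $f=h+\overline g\in\Hc$ be smooth, with dilatation vanishing to order at
least $k-2\ge1$ at $0$. Then there are holomorphic functions $\beta$ and $E$ on
$\D$ such that
\begin{equation}\label{eq:factorization}
 hg=Q_{1/k}(\beta),\qquad h=z\,e^EH_{1/k}(\beta),\qquad
 |\beta(z)|\le|z|^k,\qquad\Rea E>0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $f(e^{it})=e^{i\phi(t)}$ and $w=hg$, so that $w=O(z^k)$. By
Lemma~\ref{lem:segment}, $|g|<|h|$ on $\overline\D\setminus\{0\}$. In
particular, $h/z$ has a holomorphic logarithm near $\overline\D$.
Lemma~\ref{lem:boundary} gives $w(\partial\D)\subset\U$ and
\begin{equation}\label{eq:h-boundary}
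 h(e^{it})=e^{i\phi(t)}e^{L(w(e^{it}))}.
\end{equation}
Since $\U$ is convex, $w(\overline\D)\subset\U$. The function
\[
 d(a)=\min_{\overline\D}\bigl(X_a(\Ima w)-\Rea w\bigr)
\]
is therefore continuous on $(0,\frac12]$ and positive at $a=\frac12$.

Consider any $a\in[1/k,\frac12)$ with $d(a)\ge0$. By Lemma~\ref{lem:model}(i),
the functions
\[
 \beta=Q_a^{-1}\circ w,\qquad E=\log(h/z)-\log H_a(\beta)
\]
are holomorphic in $\D$ and smooth up to the boundary, and $\beta$ takes
values in $\overline\D\setminus\{1\}$. As $Q_a(0)=0$, the Schwarz lemma gives
$|\beta(z)|\le|z|^k$. After adding a multiple of $2\pi$ to $\phi$, equation
\eqref{eq:h-boundary} becomes
\begin{equation}\label{eq:E}
 E(e^{it})=i(\phi(t)-t)+\Phi_a\bigl(\beta(e^{it})\bigr).
\end{equation}
Thus $\Rea E\ge0$ on the circle, and hence on $\overline\D$.

Suppose that $d(a)=0$. Then $|\beta(z_0)|=1$ at some point, necessarily of the
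form $z_0=e^{it_0}$. At this point $\mu=z_0\beta'(z_0)/\beta(z_0)$ is real,
because $|\beta(e^{it})|$ has a maximum at $t_0$. Moreover $\mu\ge k$, because
$|\beta(rz_0)|\le r^k$. This is Jack's lemma. It says that the curve
$\beta(e^{it})$ is tangent to the unit circle at $t_0$, with angular velocity
$\mu$. By Lemma~\ref{lem:model}(ii) and \eqref{eq:E},
\[
 \frac{d}{dt}\Ima E(e^{it})\Big|_{t=t_0}=\phi'(t_0)-1+a\mu\ge\phi'(t_0)>0 .
\]
By the Cauchy--Riemann equations, the left side is the outward normal
derivative of $\Rea E$ at $z_0$. But $\Rea E\ge0$ and $\Rea E(z_0)=0$, so this
derivative is nonpositive. This is a contradiction.

Thus $d$ has no zero on $[1/k,\frac12]$, and $d(1/k)>0$. For $a=1/k$, the
function $\beta$ maps $\overline\D$ into $\D$, and \eqref{eq:E} gives
$\Rea E>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}
Write $H=H_{1/k}$ and $G=G_{1/k}$. For smooth $f$, evaluating $h/z$ at $0$ in
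\eqref{eq:factorization} gives
\[
 |a_1|=s_k\,e^{\Rea E(0)}>s_k .
\]
By Lemma~\ref{lem:restriction}, $|a_1|\ge s_k$ for every $f$ as in the
theorem. To see that the constant is best possible, apply
Lemma~\ref{lem:opening} to $P_k$, and then Lemma~\ref{lem:restriction} with
$r=(1+\nu)/2$. The resulting map in $\Hc$ has a dilatation zero of order $m$
at $0$ and satisfies $|a_1|\le2s_k/(1+\nu)$. Let $\nu\to1$.

Now let $f_j$ satisfy the hypothesis, with first coefficients tending to $s_k$
in modulus. By approximation and rotation of the target, we may assume that
each $f_j$ is smooth and has positive first coefficient. Let $\beta_j,E_j$ be
as in \eqref{eq:factorization}, with $E_j(0)$ real. Since $\Rea E_j>0$ and
$E_j(0)\to0$, we have $E_j\to0$ locally uniformly. Along a subsequence,
$\beta_j\to\beta$ with $|\beta(z)|\le|z|^k$, and $f_j$ tends to the Poisson
integral $f$ of $e^{i\phi}$ for some phase $\phi$. Then
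\[
 f(z)=zH(\beta(z))+\overline{G(\beta(z))/z}.
\]
Almost everywhere on the circle, $\beta$ has a radial limit different from
$1$, and
\[
 e^{i\phi(t)}=e^{it}\,(H+\overline G)\bigl(\beta(e^{it})\bigr).
\]
By \eqref{eq:model-boundary}, it follows that $|\beta|=1$ and
$e^{-ik\phi}=-\beta/z^k$ almost everywhere. Thus $\beta/z^k$ is an inner
function whose boundary values have bounded variation. By the theorem of F.
and M. Riesz, it is continuous on $\overline\D$, so it is a finite Blaschke
product. If it were nonconstant, its argument would have positive derivative
on the circle. This would give $\phi'<0$ almost everywhere, which is
impossible. Hence $\beta/z^k$ is a unimodular constant, and $f$ is a regular
$k$-gon map.

Such a map does not belong to $\Hc$. Applying the last conclusion to a
constant sequence therefore shows that \eqref{eq:order} is strict.
\hfill\qed

\section{Minimal graphs and covered disks}\label{sec:applications}

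\subsection{Proof of Theorem~\ref{thm:radius}}
Write $\omega=q^2$ and $\rho=|\omega(0)|$, so that $|b_1|=\rho|a_1|$. The
function $(1+\rho)^2/(1+\rho^2)$ increases on $[0,1]$. If $\rho\ge1/10$,
Hall's inequality \eqref{eq:hall} therefore gives
\begin{equation}\label{eq:steep}
 (|a_1|+|b_1|)^2\ge\frac{121}{101}\cdot\frac{27}{4\pi^2}>\frac8{\pi^2}.
\end{equation}

Suppose that $\rho<1/10$. Then \eqref{eq:hall} gives $|a_1|>4/5$, so
$|a_2|\le\frac12\le\frac58|a_1|$ by \eqref{eq:cn}. Comparing coefficients in
$g'=q^2h'$ yields
\[
 b_2=q(0)q'(0)\,a_1+q(0)^2a_2 .
\]
The Schwarz--Pick lemma gives $|q'(0)|\le1-\rho$. Since
$\frac58\sqrt\rho-\rho\le\frac{25}{256}<\frac1{10}$, we obtain
\[
 |b_2|\le\sqrt\rho\,\bigl(1-\rho+\tfrac58\sqrt\rho\bigr)|a_1|
 \le\tfrac{11}{10}\sqrt\rho\,|a_1| .
\]
Apply Theorem~\ref{thm:fourier} to the boundary function of $f$, for which
$c_0=0$. The inequality is strict because $f(\D)$ is not a square. As
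$\frac7{30}+\frac{121}{80}<\frac74$,
\begin{equation}\label{eq:gentle}
 \frac8{\pi^2}<|a_1|^2+\frac73|b_1|^2+\frac54|b_2|^2
 \le\Bigl(1+\frac74\rho\Bigr)|a_1|^2\le(|a_1|+|b_1|)^2 .
\end{equation}
This proves \eqref{eq:radius}.

The dilatation $-z^2$ of $P_4$ is a square, and so are its positive multiples.
Lemmas~\ref{lem:opening} and~\ref{lem:restriction} therefore give maps in
$\Hc$ with square dilatation, $b_1=0$ and $|a_1|\le2s_4/(1+\nu)$. Hence the
constant is best possible.

Finally, along a sequence approaching the bound, \eqref{eq:steep} forces
$\rho<1/10$ eventually. By compactness and \eqref{eq:gentle}, a subsequence
converges to a Poisson integral for which equality holds in
\eqref{eq:fourier}. The limit is a regular $4$-gon map.
\hfill\qed

\subsection{Curvature and flat points}

\begin{proof}[Proof of Corollary~\ref{cor:curvature}]
Theorem~\ref{thm:radius}, applied to $f/R$, gives
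$(|a_1|+|b_1|)^2>8R^2/\pi^2$. Substitute this into \eqref{eq:curvature}.
\end{proof}

At a horizontal flat point, Theorem~\ref{thm:order} controls the first
nonvanishing term of the graph. The cases $n=2$ and $n=3$ below are those of
Finn--Osserman \cite{FO} and Kalaj \cite{Kalaj}.

\begin{corollary}\label{cor:flat}
Let $u$ solve the minimal surface equation on $\D_R$, and suppose that
$u(\zeta)=\Rea(c\zeta^n)+O(|\zeta|^{n+1})$ with $n\ge2$. Then
\[
 |c|<\frac2n\left(\frac{\pi}{2nR\sin(\pi/2n)}\right)^{n-1},
\]
and the constant is best possible.
\end{corollary}

\begin{proof}
By \eqref{eq:q}, $q=O(z^{n-1})$. Hence $f(z)=a_1z+O(|z|^2)$ and
\[
 q(z)=\frac{in}2\,c\,a_1^{n-1}z^{n-1}+O(z^n).
\]
The Schwarz lemma gives $\frac n2|c||a_1|^{n-1}\le1$.
Theorem~\ref{thm:order}, with $m=2n-2$, gives $|a_1|>Rs_{2n}$. These two
inequalities prove the bound.

For sharpness, apply Lemma~\ref{lem:opening} to $P_{2n}$. The resulting map
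has $a_1=s_{2n}$, and its dilatation is the square of $i\sqrt\nu\,z^{n-1}$. It
lifts to a minimal graph over a domain containing $\D_{(1+\nu)/2}$, with
$|c|=\frac2n\sqrt\nu\,s_{2n}^{1-n}$. Let $\nu\to1$.
\end{proof}

\subsection{Disks covered by univalent harmonic maps}
For $m=1$, the next result is Hall's covering bound $2\pi\sqrt3/9$; see
\cite[Chapter~6]{Duren}.

\begin{corollary}\label{cor:covering}
Let $F$ be a harmonic diffeomorphism of $\D$ onto a plane domain, with
$F(0)=0$ and $F_z(0)=1$. Suppose that its dilatation vanishes to order at
least $m\ge1$ at $0$. If $F(\D)\supset\D_R$, then
\[
 R<\frac{\pi}{(m+2)\sin\frac{\pi}{m+2}},
\]
and the constant is best possible.
\end{corollary}

\begin{proof}
Put $k=m+2$. Theorem~\ref{thm:order}, applied to the map $F_R$ of
Lemma~\ref{lem:restriction}, gives $s_k<1/R$. Conversely, apply
Lemma~\ref{lem:opening} to $P_k$ and divide by $s_k$. This gives an admissible
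map whose image contains the disk of radius $(1+\nu)/(2s_k)$.
\end{proof}

\section{An example}\label{sec:examples}
For unrestricted dilatations, the triangle minimizes both $|a_1|+|b_1|$ and
$|a_1|^2+|b_1|^2$. For square dilatations the two problems have different
extremals, and the sum of squares in Heinz's original formulation cannot be
used in Theorem~\ref{thm:radius}.

\begin{proposition}[A trapezoid below Scherk's value]\label{prop:trapezoid}
There is a map $f\in\Hc$ with square dilatation for which
\[
 |a_1|^2+|b_1|^2<0.767<\frac8{\pi^2}.
\]
\end{proposition}

\begin{proof}
Let $x>0$ satisfy $7x^4+10x^2=1$, so that $x^2=(4\sqrt2-5)/7<1/9$. Define
$0<\alpha_1<\alpha_2<\pi$ by $\cos\alpha_1=3x$ and $\cos\alpha_2=-x$. The
equation for $x$ says that $\sin\alpha_1\sin\alpha_2=4x^2$. Put
\[
 S=\sin\alpha_1+\sin\alpha_2,\qquad T=\sin\alpha_1-\sin\alpha_2,\qquad
 C=\cos\alpha_1-\cos\alpha_2=4x .
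\]
Then
\begin{equation}\label{eq:STC}
 S^2=2-2x^2=T^2+C^2,\qquad ST=-8x^2 .
\end{equation}
For $0<\theta<\pi$, let $F^\theta$ be the step map whose phase is odd, equal
to $\alpha_1$ on $(0,\theta)$, and equal to $\alpha_2$ on $(\theta,\pi)$. When
$\theta=\pi/2$, formula \eqref{eq:step} gives
\[
 h'=\frac{(S+C)+2Tz+(S-C)z^2}{\pi(1-z^4)},\qquad
 g'=-\frac{(S-C)+2Tz+(S+C)z^2}{\pi(1-z^4)} .
\]
Both numerators have discriminant zero by \eqref{eq:STC}, so the dilatation is
a square. Every other $F^\theta$ is obtained from this map by precomposition
with an automorphism of $\D$ fixing $\pm1$. Its dilatation is therefore a
square as well.

Take $\theta=\pi/4$. The mean of the boundary function is
$\frac14(3x)+\frac34(-x)=0$. The differential at $0$ is diagonal, with entries
$\frac2\pi C\sin\theta$ and $\frac2\pi(S-T\cos\theta)$. By \eqref{eq:STC},
\[
 |a_1|^2+|b_1|^2=\frac2{\pi^2}\Bigl(\frac32S^2-\sqrt2\,ST\Bigr)
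 =\frac8{\pi^2}\cdot\frac{25-13\sqrt2}7=0.7660\ldots.
\]
Apply Lemma~\ref{lem:opening} to $F^{\pi/4}$, and then
Lemma~\ref{lem:restriction} with $r=(1+\nu)/2$. The result is a map in $\Hc$
with square dilatation, for which $|a_1|^2+|b_1|^2$ is at most $4/(1+\nu)^2$
times this value. Choose $\nu$ close to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
V.~Bo\v zin and P.~Melentijevi\'c,
\emph{Reverse Heinz type inequality, Mather beta function and coefficient
estimates}, arXiv:2609.07864.

\bibitem{CSS}
J.~Clunie and T.~Sheil-Small,
\emph{Harmonic univalent functions},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 3--25.

\bibitem{Duren}
P.~Duren,
\emph{Harmonic Mappings in the Plane},
Cambridge Tracts in Math. 156, Cambridge University Press, 2004.

\bibitem{FO}
R.~Finn and R.~Osserman,
\emph{On the Gauss curvature of non-parametric minimal surfaces},
J. Analyse Math. \textbf{12} (1964), 351--364.

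\bibitem{Hall82}
R.~R.~Hall,
\emph{On an inequality of E.~Heinz},
J. Analyse Math. \textbf{42} (1982/83), 185--198.

\bibitem{Hall98}
R.~R.~Hall,
\emph{The Gaussian curvature of minimal surfaces and Heinz' constant},
J. Reine Angew. Math. \textbf{502} (1998), 19--28.

\bibitem{Heinz}
E.~Heinz,
\emph{\"Uber die L\"osungen der Minimalfl\"achengleichung},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952), 51--56.

\bibitem{Jack}
I.~S.~Jack,
\emph{Functions starlike and convex of order $\alpha$},
J. London Math. Soc. (2) \textbf{3} (1971), 469--474.

\bibitem{Kalaj}
D.~Kalaj,
\emph{Zero-curvature point of minimal graphs}, arXiv:2109.02745.

\bibitem{KM}
D.~Kalaj and P.~Melentijevi\'c,
\emph{Gaussian curvature conjecture for minimal graphs}, Duke Math. J.

\bibitem{KZ}
D.~Kalaj and J.-F.~Zhu,
\emph{The Nitsche--Hopf conjecture for minimal graphs}, arXiv:2605.10140.

\bibitem{LW}
Q.~Li and E.~Wang,
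\emph{Zeros of Pick and Hopf differentials and fences of convex domains},
arXiv preprint, 2026.

\bibitem{LR}
F.~J.~L\'opez and A.~Ros,
\emph{On embedded complete minimal surfaces of genus zero},
J. Differential Geom. \textbf{33} (1991), 293--300.

\bibitem{MM}
S.~S.~Miller and P.~T.~Mocanu,
\emph{Differential subordinations and univalent functions},
Michigan Math. J. \textbf{28} (1981), 157--171.

\bibitem{SS}
T.~Sheil-Small,
\emph{On the Fourier series of a step function},
Michigan Math. J. \textbf{36} (1989), 459--475.

\bibitem{Weitsman}
A.~Weitsman,
\emph{On the Fourier coefficients of homeomorphisms of the circle},
Math. Res. Lett. \textbf{5} (1998), 383--390.

\end{thebibliography}

\end{document}
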